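\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Gal}{Gal}

\title[Wandering units in abelian fields]{Wandering units for the Mahler measure in abelian fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fili, Pottmeyer and Zhang determined the abelian number fields in which every element has a finite orbit under the Mahler measure, and showed that all other abelian fields contain a wandering unit. We give a short, self-contained proof of their theorem. The wandering units all come from one norm estimate in the logarithmic embedding, and the finite orbits from one conserved ratio.
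\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in\C$ be an algebraic number whose minimal polynomial over $\Z$ is $a(x-\alpha_1)\cdots(x-\alpha_d)$. Its \emph{Mahler measure} is
\begin{equation}\label{eq:M}
M(\alpha)=\abs{a}\prod_{i=1}^d\max\{1,\abs{\alpha_i}\}=\pm a\prod_{\abs{\alpha_i}>1}\alpha_i,
\end{equation}
where the second equality holds because the last product is real. This quantity is best known from Lehmer's question \cite{Lehmer} of whether its values accumulate at $1$. Since $M(\alpha)$ is again algebraic, one can form the iterates $M^k(\alpha)$, whose study goes back to Dubickas \cite{Dubickas}. The number $\alpha$ is called \emph{preperiodic} if these iterates take finitely many values, and \emph{wandering} otherwise.

Zhang showed that numbers of degree at most three are preperiodic, and found a wandering number of degree four (see \cite[\S 1]{FPZ2020} and \cite{Zhang}). Fili, Pottmeyer and Zhang \cite{FPZ2020} then investigated the possible sizes of orbits. In \cite{FPZ2022} they took up a question of Dubickas, namely which number fields contain a wandering point. Their main result is the answer for abelian fields. We write $C_n$ for the cyclic group of order $n$.

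\begin{thm}[{\cite[Theorem 1.2]{FPZ2022}}]\label{thm:main}
Let $K$ be an abelian number field with maximal totally real subfield $K^+$. If $\Gal(K^+/\Q)$ is isomorphic to $C_1$, $C_2$, $C_3$ or $C_2\times C_2$, then every element of $K$ is preperiodic under $M$. Otherwise some algebraic unit of $K$ is wandering.
\end{thm}

The proof in \cite{FPZ2022}, which is the only one known to us, constructs wandering units by separate arguments for $C_4$, $C_6$, $C_2^3$, $C_3^2$, and $C_n$ with $n\geq5$ odd. The last of these is the longest. It follows the complete ordering of the conjugates by size along an orbit, through four classes of units, and depends on $n$ modulo $4$. For fields of degree at most four, the proof also calls on Zhang's result and on \cite[Proposition 1 and Theorem 2]{FPZ2020}.

The proof given here needs neither the ordering nor those earlier results. As long as the set of embeddings at which a unit lies outside the unit circle stays the same, $M$ acts linearly on the logarithms of its conjugates. We choose this set so that the linear map, after a reflection and a rescaling, has a fixed vector with the required signs and does not increase Euclidean distances. An orbit that starts near this vector then stays near it (Lemma \ref{lem:ball}). One geometric sum verifies the hypotheses for all cyclic groups of order at least four, and the same lemma applies to $C_2^3$ and $C_3^2$. The four exceptional groups are treated together in Proposition \ref{prop:small}. Apart from elementary facts, we use only Dirichlet's unit theorem and the orthogonality of characters.

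Several ingredients are due to Fili, Pottmeyer and Zhang. The passage to $K^+$ and its subfields, the use of Dirichlet's theorem to prescribe the sizes of conjugates, and the shapes of the sets $S$ in Sections \ref{sec:cyclic} and \ref{sec:89} all appear in \cite{FPZ2022}. So do two observations used in Proposition \ref{prop:small}: the drop in degree in a biquadratic field, and the formula for $M$ when a single conjugate is small (see also \cite[Proposition 1]{FPZ2020}). Diagonalizing a convolution by characters is classical, and goes back to Dedekind's work on the group determinant. What we add is the invariant ball of Lemma \ref{lem:ball} and the conserved ratio of Proposition \ref{prop:small}. The results of \cite{FPZ2022} on non-abelian fields are not considered here.

\section{Preliminaries}

The number $M(\alpha)$ is always an algebraic integer. Indeed, Gauss's lemma gives $\abs{a}_{\mathfrak p}\prod_i\max\{1,\abs{\alpha_i}_{\mathfrak p}\}=1$ at each finite place $\mathfrak p$ of the splitting field, so $\abs{M(\alpha)}_{\mathfrak p}\leq1$ by \eqref{eq:M}. If $\alpha$ lies in an abelian field, then $\Q(\alpha)/\Q$ is Galois, and \eqref{eq:M} also shows that
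\begin{equation}\label{eq:field}
M(\alpha)\in\Q(\alpha)\cap\R.
\end{equation}

Let $G$ be a finite abelian group, written additively. We denote by $H$ the space of functions $w\colon G\to\R$ with $\sum_x w(x)=0$, with the norm given by $\norm{w}^2=\sum_x\abs{w(x)}^2$. For a character $\chi$ of $G$ and a subset $S\subseteq G$ we put $\chi(S)=\sum_{s\in S}\chi(s)$. Note that
\begin{equation}\label{eq:char}
\sum_{s\in S}\chi(s-x)=\chi(S)\,\overline{\chi(x)}\qquad\text{for all }x\in G.
\end{equation}
The next lemma is the source of all our wandering units.

\begin{lemma}\label{lem:ball}
Let $v\in H$ be a nowhere vanishing function which attains its maximum only at $0$, and let $S=\{x\in G: v(x)>0\}$. Suppose that for some $\lambda>1$ we have
\begin{enumerate}[label=(\roman*)]
\item $\sum_{s\in S}v(s-x)=\lambda v(x)$ for all $x\in G$, and
\item $\abs{\chi(S)}\leq\lambda$ for all nontrivial characters $\chi$ of $G$.
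\end{enumerate}
Then every totally real Galois extension $F/\Q$ with $\Gal(F/\Q)\cong G$ contains a wandering unit.
\end{lemma}

\begin{proof}
Define a linear map $T\colon H\to H$ by $Tw(x)=\sum_{s\in S}w(s-x)$. Each $w\in H$ is a combination $\sum c_\chi\chi$ of nontrivial characters, and then $Tw=\sum c_\chi\chi(S)\overline{\chi}$ by \eqref{eq:char}. Orthogonality and (ii) give $\norm{Tw}\leq\lambda\norm{w}$. As $Tv=\lambda v$ by (i), it follows that
\[
\norm{\lambda^{-1}Tw-v}=\lambda^{-1}\norm{T(w-v)}\leq\norm{w-v}.
\]
Hence $T(B)\subseteq\lambda B$ for every open ball $B\subseteq H$ centered at $v$. Since $v(0)>0$, we can fix $B$ so small that every $w\in B$ is positive exactly on $S$, attains its maximum only at $0$, and satisfies $w(0)>v(0)/2$.

For $t>0$, let $U_t$ be the set of units $\alpha$ of $F$ such that, for some isomorphism $x\mapsto\sigma_x$ from $G$ to $\Gal(F/\Q)$, the function
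\[
w(x)=\log\abs{\sigma_x(\alpha)}
\]
lies in the dilated ball $tB$. For a fixed isomorphism, Dirichlet's unit theorem says that the functions arising in this way from all units of $F$ form a lattice of full rank in $H$. Such a lattice meets every ball of sufficiently large radius, so $U_t\neq\emptyset$ for large $t$.

We claim that $M(U_t)\subseteq U_{\lambda t}$ for all $t>0$. Let $\alpha\in U_t$, with $\sigma_x$ and $w$ as above. Since $w(x)<w(0)$ for $x\neq0$, only the identity fixes $\alpha$, so the $\sigma_x(\alpha)$ list its conjugates without repetition. Therefore $M(\alpha)=\pm\prod_{s\in S}\sigma_s(\alpha)$. This is a unit of $F$, and
\[
\log\abs{\sigma_{-x}(M(\alpha))}=\sum_{s\in S}w(s-x)=Tw(x).
\]
Now $Tw\in\lambda tB$, and $x\mapsto\sigma_{-x}$ is again an isomorphism because $G$ is abelian. This proves the claim.

Thus any $\alpha\in U_t$ has $M^k(\alpha)\in U_{\lambda^kt}$ for all $k\geq1$. Evaluating at $x=0$, we get $\log M^k(\alpha)>\lambda^k t\,v(0)/2$, which tends to infinity.
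\end{proof}

\section{Extensions without wandering points}

\begin{prop}\label{prop:small}
Let $F/\Q$ be a Galois extension with group $C_1$, $C_2$, $C_3$ or $C_2\times C_2$. Then every element of $F$ is preperiodic.
\end{prop}

\begin{proof}
Suppose that $\alpha\in F$ is wandering. Then the numbers $\beta_k=M^k(\alpha)$, for $k\geq1$, are pairwise distinct algebraic integers, and they exceed $1$ because $M(1)=1$. By \eqref{eq:field} the fields $\Q(\beta_k)$ form a descending chain. Our list of groups is closed under quotients, so after replacing $\alpha$ by an iterate and $F$ by a subfield we may assume that $\Q(\beta_k)=F$ for all $k$. Then
\[
\beta_{k+1}=\pm\prod_{\sigma\in S_k}\sigma(\beta_k),\qquad\text{where } S_k=\{\sigma\in\Gal(F/\Q):\abs{\sigma(\beta_k)}>1\}.
\]
The set $S_k$ contains the identity. It is not a subgroup: the trivial subgroup would give $\beta_{k+1}=\beta_k$, and a nontrivial one would fix the generator $\beta_{k+1}$ of $F$. But in each of the four groups, a subset which contains the identity and is not a subgroup omits exactly one element. Calling this element $\tau_k$, we have
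\[
\beta_{k+1}=\pm\frac{N_{F/\Q}(\beta_k)}{\tau_k(\beta_k)}\qquad\text{and}\qquad\abs{\tau_k(\beta_k)}\leq1.
\]
So, up to a common rational factor, the conjugates of $\beta_{k+1}$ are the reciprocals of those of $\beta_k$. Hence the ratio
\[
R=\frac{\max_\sigma\abs{\sigma(\beta_k)}}{\min_\sigma\abs{\sigma(\beta_k)}}
\]
does not depend on $k$. Its denominator is at most $1$, so all conjugates of all the $\beta_k$ have absolute value at most $R$. Only finitely many algebraic integers of $F$ have this property, which is a contradiction.
\end{proof}

\section{Cyclic extensions of degree at least four}\label{sec:cyclic}

\begin{prop}\label{prop:cyclic}
Every totally real cyclic extension of $\Q$ of degree $n\geq4$ contains a wandering unit.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:ball} to $G=\Z/n\Z$ and
\[
v(x)=\cos\frac{2\pi(x-\delta)}{n},\qquad\text{where }\delta=\begin{cases}1/4&\text{if }4\mid n,\\0&\text{otherwise.}\end{cases}
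\]
This function has sum zero, vanishes nowhere on $G$, and is maximal only at $0$. The set $S$ is represented by the integers $s$ with $-n/4<s\leq n/4$. These are $m$ consecutive integers with midpoint $2\delta$, where $\abs{m-n/2}\leq1/2$. Write $e(y)=e^{2\pi iy/n}$. The nontrivial characters of $G$ are $\chi_j(x)=e(jx)$ for $1\leq j\leq n-1$, and summing a geometric progression gives
\begin{equation}\label{eq:geom}
\chi_j(S)=e(2\delta j)\,\frac{\sin(\pi jm/n)}{\sin(\pi j/n)}.
\end{equation}
Put $\lambda=\sin(\pi m/n)/\sin(\pi/n)$. For $j=1$, equation \eqref{eq:geom} yields
\[
\sum_{s\in S}e(s-x-\delta)=\lambda\,e(\delta-x),
\]
and the real part of this identity is (i).

Next, $\abs{m-n/2}\leq1/2$ implies $\sin(\pi m/n)>\cos(\pi/n)$, and $n\geq4$ implies $2\cos^2(\pi/n)\geq1$. Therefore
\[
\lambda>\frac{\cos(\pi/n)}{\sin(\pi/n)}=\frac{2\cos^2(\pi/n)}{\sin(2\pi/n)}\geq\frac{1}{\sin(2\pi/n)}\geq1.
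\]
By \eqref{eq:geom} we have $\abs{\chi_j(S)}=\lambda$ for $j\in\{1,n-1\}$, and $\abs{\chi_j(S)}\leq1/\sin(2\pi/n)<\lambda$ for $2\leq j\leq n-2$. This proves (ii).
\end{proof}

\section{Some extensions of degree eight and nine}\label{sec:89}

\begin{prop}\label{prop:89}
Every totally real Galois extension of $\Q$ with group $C_2^3$ or $C_3^2$ contains a wandering unit.
\end{prop}

\begin{proof}
Let $(p,r)$ be $(2,3)$ or $(3,2)$. We apply Lemma \ref{lem:ball} with
\[
G=(\Z/p\Z)^r,\qquad v(x)=\sum_{\ell=1}^r\cos\frac{2\pi x_\ell}{p},\qquad\lambda=2.
\]
Listed by the number of nonzero coordinates of $x$, the values of $v$ are $3,1,-1,-3$ if $p=2$, and $2,\frac12,-1$ if $p=3$. So $v\in H$ vanishes nowhere and is maximal only at $0$, and $S$ is the union of the $r$ coordinate axes. If a character $\chi$ is nontrivial on exactly $j\geq1$ axes, then summing over each axis and correcting for the origin gives
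\[
\chi(S)=p(r-j)-(r-1)=2-p(j-1).
\]
This is $2$, $0$ or $-2$ if $p=2$, and $2$ or $-1$ if $p=3$, which proves (ii). Finally, $v$ is the real part of a sum of characters with $j=1$. These have $\chi(S)=2$, so (i) follows from \eqref{eq:char}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

As $K$ is abelian, the real field $K\cap\R$ is Galois over $\Q$, and so it equals $K^+$. By \eqref{eq:field} we have $M(K)\subseteq K^+$. Let $G=\Gal(K^+/\Q)$. If $G$ is one of $C_1$, $C_2$, $C_3$ and $C_2\times C_2$, then Proposition \ref{prop:small}, applied to $K^+$, shows that all elements of $K$ are preperiodic.

Suppose that $G$ is none of these, and let $n$ be its exponent. If $n\geq4$, then $G$ has a quotient $C_n$. If $n=3$ it has a quotient $C_3^2$, and if $n=2$ it has a quotient $C_2^3$. The corresponding subfield of $K^+$ contains a wandering unit by Proposition \ref{prop:cyclic} or Proposition \ref{prop:89}, and hence so does $K$. \qed

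\end{document}
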